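\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathrm{err}}

\begin{document}

\title{Detecting event-related recurrence domains at any noise level: Optimal recovery despite jitter and transients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symbolic recurrence analysis segments each realisation of a dynamical system into quasistationary states and aligns the segmentations afterwards. It has no error guarantee, and reliable segmentation is impossible when single trials are very noisy. In this study we recover the states from the unsegmented ensemble. We use lagged moments from which dwell times, transients and an unknown noise law cancel exactly. They yield the states and their transition frequencies at any noise level. For a fixed number of states we determine the minimax error up to constants, jointly in the number of trials, the number of channels and the noise level. It is of the same order as if there were no transients and all segment boundaries were known. We also find the exact separation of time scales that identification requires, and align single trials in a common alphabet.
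\end{abstract}

\maketitle

\section{Introduction}

Neural activity often lingers near one spatial pattern before it moves quickly to the next. In the electroencephalogram (EEG) such patterns are known as microstates, and they have been linked to the components of event-related potentials (ERP) \cite{Lehmann87}. Dynamical models describe them as saddles that are visited along a stable heteroclinic channel \cite{Rabinovich08}. Three things make them hard to measure: (\emph{i}) their order and durations vary between trials, so that averaging mixes them, (\emph{ii}) they are connected by transients of unknown shape, and (\emph{iii}) the noise in a single trial may be much stronger than the signal.

Beim Graben and Hutt \cite{GH13,GH15} detect these states as \emph{recurrence domains}. They merge recurrent $\varepsilon$-balls by a rewriting grammar, choose $\varepsilon$ from the symbol entropy, and align realisations by clustering domains in the Hausdorff distance. Later work replaced the entropy by a Markov utility function \cite{GSFH16} and developed the clustering further \cite{HG17}. These procedures come without error bounds, and they need a usable segmentation of every realisation. Microstate clustering \cite{Pascual95} assigns transient samples to the states. Hidden semi-Markov analysis \cite{Anderson16} pools trials, but prescribes the shape of the events and the family of dwell time distributions.

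Rigorous results exist for models without transients. Spectral methods identify hidden Markov models \cite{AHK12}, and sharp bounds are known for two Gaussian hidden states \cite{ZW22,KN26}. For $n$ samples from a mixture of $K$ unit Gaussians in $\mathbb R^d$, without separation, the optimal rate is $(d/n)^{1/4}+n^{-1/(4K-2)}$ \cite{Doss23}. The number of separated components is studied in \cite{GN26}, using interpolation polynomials. In parametric latent models with weak signals, the lowest identifying moment order governs the sample complexity \cite{BBE26}. Transients, however, bring new unknowns with every trial and may occupy a fixed fraction of the time. Without temporal structure, arbitrary shifts of a fixed fraction of Gaussian means allow only a logarithmic rate, even for a single state \cite{KG24}.

The present work shows that the brevity of transients is enough to remove them exactly. Theorem~\ref{thm:main} gives the minimax error for the states, attained by an explicit algorithm without ball size or clustering threshold. Theorem~\ref{thm:scale} shows that identification is guaranteed precisely when transients are shorter than dwells. Theorem~\ref{thm:align} aligns single trials. We know of no earlier method that is proved consistent under (\emph{i})--(\emph{iii}) together.

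Several tools are borrowed. Recovering atoms from moment matrices is classical \cite{Lindsay89,AHK12}, and the initial projection follows \cite{Doss23}. Products of independent samples are used for grouped mixtures in \cite{VS19}. The quadratic case of our statistic has the form of the corrected realised variance of econometrics \cite{Zhou96,HL06}. Polynomial time-warping invariants are studied in \cite{DET20}. The lower bound uses moment matching as in \cite{WY20,BNR20}.

\section{Symbolic Ensemble Analysis}
\label{sec:model}

We observe $R$ trials $y^r_t=x^r_t+\xi^r_t\in\mathbb R^d$, $1\le t\le T$. The recurrence domains have unknown centres $\mu_1,\dots,\mu_K$, with $K\ge2$. Units are chosen so that all $x^r_t$ and $\mu_k$ lie in the unit ball. The trajectories are arbitrary fixed sequences subject to the following conditions. We drop $r$ where possible.

\begin{itemize}
\item[(M1)] \emph{Quasistationarity.} Each trial consists of intervals $I_1,\dots,I_J$ of at least $L$ samples, called plateaus. Successive plateaus are separated by transients of at most $\ell$ samples, which may be empty. There is a word $z_1\dots z_J$ over $\{1,\dots,K\}$ with $\|x_t-\mu_{z_j}\|\le\eta$ on $I_j$.
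\item[(M2)] \emph{Recurrence.} Each symbol occurs in at least $\alpha R$ trials, where $\alpha>0$.
\item[(M3)] \emph{Geometry.} There are polynomials $\lambda_1,\dots,\lambda_K$ of degree at most $p$, bounded in modulus by $A$ on the unit ball, with $\lambda_k(\mu_l)=\delta_{kl}$. Here $1\le p\le K-1$.
\item[(M4)] \emph{Noise.} The noise is independent across trials and satisfies
\begin{equation}\label{eq:subg}
\E\exp\Big(\sum_t\langle v_t,\xi_t\rangle\Big)\le\exp\Big(\frac{\sigma^2}{2}\sum_t\|v_t\|^2\Big)
\quad\text{for all }v_t\in\mathbb R^d .
\end{equation}
For every $t_0$, $(\xi_t)_{t\le t_0}$ is independent of $(\xi_t)_{t>t_0+m}$.
\item[(M5)] \emph{Time scales.} $L\le T\le\Lambda L$, $L-\ell\ge\gamma L$ with $\gamma>0$, and $L-\ell\ge(8p+20)\max\{m,1\}$.
\end{itemize}

Words, durations and transients may differ in every trial. Successive letters may coincide, which covers brief excursions and artefacts. The noise law is unknown and need not be stationary or spatially white.

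Affinely independent centres satisfy (M3) with $p=1$, by barycentric coordinates. This is the generic case when $d\ge K-1$. Any centres with smallest distance $\Delta>0$ satisfy (M3) with $p=K-1$ and $A=(2/\Delta)^{K-1}$, by
\[
\lambda_k(x)=\prod_{l\ne k}\frac{\langle x-\mu_l,\mu_k-\mu_l\rangle}{\|\mu_k-\mu_l\|^2}.
\]

For $k\neq l$, let $f_{kl}$ be the mean number of transitions $k\to l$ per trial. The error of estimated centres is $\err=\min_\pi\max_k\|\hat\mu_{\pi(k)}-\mu_k\|$, where $\pi$ ranges over permutations. The minimax error $\rho^*$ is the infimum of all $\rho$ for which some estimator has $\err\le\rho$ with probability at least $0.9$ throughout (M1)--(M5).

Unless stated otherwise, $c,C>0$ depend only on $K,A,\alpha,\gamma,\Lambda$ and may change between occurrences. Matrix norms are operator norms, and $\|\cdot\|_F$ is the Frobenius norm. Put $s=\sigma/\sqrt L$ and
\begin{equation}\label{eq:rate}
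\psi=s\sqrt{\frac dR}+\min\Big\{s\Big(\frac dR\Big)^{1/4},\;s^{p+1}\sqrt{\frac dR}\Big\}+\frac{s^{2p+1}}{\sqrt R}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume {\rm(M1)--(M5)}.
\begin{itemize}
\item[(a)] For $\eta=0$, $\rho^*\le C\min\{1,\psi\}$. The algorithm of Section~\ref{sec:spec} attains this bound.
\item[(b)] If $d\ge K$, $R\ge R_0$, $A\ge A_0$ and $\alpha\le\alpha_0$, where $R_0,A_0,\alpha_0>0$ depend only on $K$, then $\rho^*\ge c\min\{1,\psi\}$. This holds even for known white Gaussian noise, no transients and known plateau boundaries.
\item[(c)] For any $\eta\ge0$, a version of the algorithm that knows only $K,p,L,\ell$ has, with probability at least $0.9$,
\[
\err\le C\bar\psi,\qquad \bar\psi=\eta+(s+s^{p+1})\sqrt{d/R}+s^{2p+1}/\sqrt R .
\]
If $\bar\psi\le c$, it also gives every $f_{kl}$ within $C(\eta+(s+s^{2p+1})/\sqrt R)$.
\end{itemize}
\end{theorem}

For example, let $p=1$, $\eta=0$ and $s\ge1$. Then the number of trials that is necessary and sufficient for a small error $\delta$ has order $(ds^4+s^6)/\delta^2$.

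A scalar example shows the mechanism. Let $x=(\mu_1,\mu_1,v,\mu_2,\mu_2)$ with an arbitrary transient value $v$. Then
\[
\sum_{t=3}^4(x_t-x_{t-1})(x_{t+1}-x_{t-2})
=\big[(v-\mu_1)+(\mu_2-v)\big](\mu_2-\mu_1)=(\mu_2-\mu_1)^2 .
\]
Whenever the trajectory moves, the lagged samples rest on the adjacent plateaus, so the increments telescope and $v$ drops out. No sample is multiplied by itself, so centred independent noise leaves the expectation unchanged.

\subsection{Detection of Recurrence Domains}

\subsubsection{Telescoping Moments}

Let $b=\lfloor(L-\ell)/(8p+20)\rfloor$. Cut each trial into $U=\lfloor T/(4b)\rfloor$ frames of length $4b$. Averaging over the first quarter of each frame gives a sequence $\bar y_1,\dots,\bar y_U$, called stream one. The third quarters give stream two.

By (M5), $b\ge\max\{m,1,cL\}$ and $U\le C$. By (M4), the noise terms of all these averages are mutually independent, centred, and sub-Gaussian with parameter $\sigma/\sqrt b\le Cs$.

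Put $h=\lfloor\ell/(4b)\rfloor+2$ and $g=h+p+1$. At most $h$ frames lie between the last frame contained in one plateau and the first frame contained in the next. Since $L-\ell\ge4b(2p+5)$, the number of frames contained in a plateau is at least
\begin{equation}\label{eq:frames}
\lfloor L/(4b)\rfloor-1\ge(h-2)+(2p+5)-1=g+p+1 .
\end{equation}

For either stream, set $\tilde y_u=(1,\bar y_u)\in\mathbb R^{d+1}$ for $1\le u\le U$, and $\tilde y_u=0$ for all other integers $u$. For $1\le a\le p$ and $1\le a'\le p+1$ define
\begin{align}
F^a_u&=\tilde y_u\otimes\tilde y_{u+1}\otimes\dots\otimes\tilde y_{u+a-1},\nonumber\\
\hat H^{\pm}_{a,a'}&=\frac1R\sum_{r}\sum_{u\in\mathbb Z}(F^a_u-F^a_{u-1})(F^{a'}_{u\pm g})^\top,\label{eq:H}
\end{align}
and $\hat H_{a,a'}=\hat H^+_{a,a'}-\hat H^-_{a,a'}$. Only $1\le u\le U+1$ contribute.

The zero padding acts as an extra symbol $*$ before and after each word. We therefore put $z_0=z_{J+1}=*$ and $e_*=0$, where $e_1,\dots,e_K$ are the unit vectors of $\mathbb R^K$. Define
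\[
Q^+=\frac1R\sum_r\sum_{j=1}^{J+1}(e_{z_j}-e_{z_{j-1}})e_{z_j}^\top,\qquad
Q^-=\frac1R\sum_r\sum_{j=1}^{J+1}(e_{z_j}-e_{z_{j-1}})e_{z_{j-1}}^\top,
\]
and $Q=Q^+-Q^-$. These matrices depend on the words alone, and $Q^+_{kl}=-f_{kl}$ for $k\ne l$. Let $M_a$ be the matrix with columns $(1,\mu_k)^{\otimes a}$.

\begin{lemma}\label{lem:tele}
We have $cI\preceq Q\preceq CI$ and
\[
\|\E\hat H^\pm_{a,a'}-M_aQ^\pm M_{a'}^\top\|_F\le C\eta .
\]
\end{lemma}

\begin{proof}
For $v\in\mathbb R^K$, with $v_*=0$,
\[
v^\top Qv=\frac1R\sum_r\sum_j(v_{z_j}-v_{z_{j-1}})^2 .
\]
Since $J\le\Lambda$, this is at most $C\|v\|^2$. In a trial that contains $k$, the number $v_k$ is a sum of at most $\Lambda$ of these differences. Cauchy--Schwarz and (M2) give $v^\top Qv\ge\alpha\max_kv_k^2/\Lambda$.

Now let $\eta=0$. Consider the transition $z_{j-1}\to z_j$, treating the padding as two infinite plateaus. Let $u_0$ be the last frame of the old plateau and $u_1\le u_0+h+1$ the first frame of the new one. Associate with this transition the range $u_0-a+2\le u\le u_1$. By (\ref{eq:frames}), different transitions have disjoint ranges. Outside all ranges, the frames $u-1,\dots,u+a-1$ lie in one plateau, so $\E(F^a_u-F^a_{u-1})=0$.

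For $u$ in the range,
\begin{align*}
u_1&\le u+g, & u+g+a'-1&\le u_1+g+p,\\
u_0-g-p&\le u-g, & u-g+a'-1&\le u_0 .
\end{align*}
Hence (\ref{eq:frames}) gives $\E F^{a'}_{u+g}=M_{a'}e_{z_j}$ and $\E F^{a'}_{u-g}=M_{a'}e_{z_{j-1}}$. Neither depends on $u$. Because $g\ge p+3$, the two factors in (\ref{eq:H}) use disjoint frames and are independent. Over the range, the expectations of the first factor sum to
\[
\E F^a_{u_1}-\E F^a_{u_0-a+1}=M_a(e_{z_j}-e_{z_{j-1}}).
\]
Summing over transitions and trials proves the claim for $\eta=0$.

For $\eta>0$, replace $x_t$ by $\mu_{z_j}$ on each $I_j$. Every $\E\tilde y_u$ has norm at most $\sqrt2$ and changes by at most $\eta$. The expected contribution of a trial is a signed sum of at most $C$ tensor products of these vectors, so it changes by at most $C\eta$.
\end{proof}

\subsubsection{Spectral Reconstruction}
\label{sec:spec}

Let $\kappa=\min\{K,d\}$, and let $\phi(\nu)=(1,\nu)^{\otimes p}$ for $\nu\in\mathbb R^\kappa$. Fix a finite set $\Theta$ of unit vectors in $\mathbb R^\kappa$ such that, for any $K^2$ unit vectors $w_i$, some $\theta\in\Theta$ has $\min_i|\langle\theta,w_i\rangle|\ge c$. A sufficiently fine net will do, since $K^2$ thin slabs through the origin cover less than half of the sphere. The algorithm has four steps.

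(\emph{i}) \emph{Projection.} Compute $\hat H_{1,1}$ from stream one, delete its first row and column, and take the symmetric part $\hat S$. Let $V=(v_1,\dots,v_\kappa)$ contain orthonormal eigenvectors for its $\kappa$ largest eigenvalues. Put $P=\mathrm{diag}(1,V^\top)^{\otimes p}$.

(\emph{ii}) \emph{Moments.} From stream two compute
\[
\hat G_+=P\hat H^+_{p,p}P^\top,\qquad
\hat G_i=P\hat H_{p,p+1}\big(P\otimes(0,v_i^\top)\big)^\top\quad(1\le i\le\kappa).
\]
Let $\hat G$ be the symmetric part of $P\hat H_{p,p}P^\top$, and let $\hat B$ consist of the last $d$ columns of $P\hat H_{p,1}$.

(\emph{iii}) \emph{Diagonalisation.} Let $W$ contain orthonormal eigenvectors for the $K$ largest eigenvalues of $\hat G$. Put
\[
\hat N_i=(W^\top\hat GW)^{-1}W^\top\hat G_iW,\qquad \hat N(\theta)=\sum_i\theta_i\hat N_i .
\]
Choose $\theta\in\Theta$ to maximise the smallest distance between two eigenvalues of $\hat N(\theta)$, counted with multiplicity. With the spectral projectors $\hat\Pi_k$ of this matrix, define $\hat\nu_k\in\mathbb R^\kappa$ by $(\hat\nu_k)_i=\mathrm{Re}\,\mathrm{tr}(\hat\Pi_k\hat N_i)$.

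(\emph{iv}) \emph{Output.} Let $\hat\Phi$ have columns $\phi(\hat\nu_k)$ and pseudoinverse $\hat\Phi^\dagger$. Return
\[
\hat\mu_k=\hat B^\top W(W^\top\hat GW)^{-1}W^\top\phi(\hat\nu_k),\qquad
\hat f_{kl}=-\big(\hat\Phi^\dagger\hat G_+(\hat\Phi^\dagger)^\top\big)_{kl}.
\]
For Theorem~\ref{thm:main}(a) only, return $V\hat\nu_k$ in place of $\hat\mu_k$ if $s>1$ and the first entry of the minimum in (\ref{eq:rate}) is the smaller one.

Estimated centres are finally projected onto the unit ball, which cannot increase the error. They are set to zero if a step is undefined. The samples can be multiplied by $V^\top$ before tensors are formed. The cost is then at most $C(RTd+Rd^2)$ operations and one $d\times d$ eigendecomposition.

For the analysis let $M=(\mu_1,\dots,\mu_K)$ and $\nu_k=V^\top\mu_k$. Let $\Phi$ have columns $\phi(\nu_k)$, and put $D_i=\mathrm{diag}((\nu_1)_i,\dots,(\nu_K)_i)$. The moment errors are
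\begin{align*}
E_0&=\|\hat S-MQM^\top\|,\qquad E_2=\|\hat B-\Phi QM^\top\|,\\
E_1&=\|\hat G-\Phi Q\Phi^\top\|+\|\hat G_+-\Phi Q^+\Phi^\top\|+\sum_i\|\hat G_i-\Phi QD_i\Phi^\top\| .
\end{align*}

\begin{lemma}\label{lem:var}
The moment errors satisfy
\begin{align*}
\E E_0&\le C\big(\eta+(s+s^2)\sqrt{d/R}+s^2d/R\big),\\
\E E_1&\le C\big(\eta+(s+s^{2p+1})/\sqrt R\big),\\
\E E_2&\le C\big(\eta+(s+s^{p+1})\sqrt{d/R}\big).
\end{align*}
\end{lemma}

\begin{proof}
For $E_1$ and $E_2$, condition on stream one, which fixes $V$. Since $PM_p=\Phi$ and $\|P\|=1$, Lemma~\ref{lem:tele} bounds the biases by $C\eta$. A trial contributes to each matrix entry a signed sum of at most $C$ products of at most $q$ independent scalars. Here $q=2p+1$ for $E_1$ and $q=p+1$ for $E_2$. Each scalar has mean in $[-1,1]$ and variance at most $Cs^2$. A product therefore has variance at most
\[
(1+Cs^2)^q-1\le C(s^2+s^{2q}).
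\]
The trials are independent, $E_1$ involves at most $C$ entries, and $E_2$ at most $Cd$. Bounding operator norms by Frobenius norms gives both claims.

The bias of $\hat S$ is also at most $C\eta$. Its fluctuation is a combination of at most $C$ matrices of the forms $R^{-1}\sum_r\bar x^r_u(\bar\xi^r_{u'})^\top$ and $R^{-1}\sum_r\bar\xi^r_u(\bar\xi^r_{u'})^\top$, with $u\ne u'$, and their transposes. Tested against two fixed unit vectors, the first form is sub-Gaussian with parameter $Cs/\sqrt R$. The second is an average of independent centred variables of subexponential norm at most $Cs^2$. By Bernstein's inequality, both are at most
\[
C\big((s+s^2)\sqrt{t/R}+s^2t/R\big)
\]
in modulus, except with probability $4e^{-t}$. The operator norm is at most twice the maximum over a pair of $1/4$-nets, each of size at most $9^d$ \cite{Vershynin18}. A union bound and integration over $t$ finish the proof.
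\end{proof}

The next lemma is deterministic. It uses only (M3), $cI\preceq Q\preceq CI$ and $\|Q^+\|\le C$.

\begin{lemma}\label{lem:inv}
If $E_0+E_1\le c$, then after relabelling
\begin{gather*}
\|\hat\mu_k-\mu_k\|\le C(E_1+E_2),\qquad
\|V\hat\nu_k-\mu_k\|\le C(E_1+\sqrt{E_0}),\\
|\hat f_{kl}-f_{kl}|\le CE_1 .
\end{gather*}
\end{lemma}

\begin{proof}
The matrix $MQM^\top$ has rank at most $K$. If $w$ is a unit vector orthogonal to the columns of $V$, Weyl's inequality gives $w^\top\hat Sw\le E_0$. Thus $c\|M^\top w\|^2\le w^\top MQM^\top w\le2E_0$, and
\begin{equation}\label{eq:proj}
\|\mu_k-V\nu_k\|\le C\sqrt{E_0}.
\end{equation}
If $d\le K$, the left side vanishes.

A polynomial of degree $p$ bounded by $A$ on a unit ball has gradient at most $p^2A$ there, in every dimension \cite{Kellogg28}. Hence $|\lambda_l(V\nu_k)-\delta_{lk}|\le C\sqrt{E_0}$. The polynomial $\nu\mapsto\lambda_l(V\nu)$ has at most $K$ variables and is bounded by $A$ on the unit ball. By equivalence of norms it equals $\langle w_l,\phi(\nu)\rangle$ with $\|w_l\|\le C$. So a matrix of bounded norm multiplies $\Phi$ to within $1/2$ of the identity. The $K$ singular values of $\Phi$ therefore lie in $[c,C]$. As $\phi$ is Lipschitz on bounded sets, the $\nu_k$ are at least $c$ apart.

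It follows that $G=\Phi Q\Phi^\top$ has exactly $K$ nonzero eigenvalues, all at least $c$. Put $\Psi=W^\top\Phi$. By Weyl's inequality, $W^\top GW=\Psi Q\Psi^\top\succeq(c-2E_1)I$. Hence $\Psi$ and $\Psi^{-1}$ have norm at most $C$. The exact counterparts of the $\hat N_i$ are
\[
N_i=(\Psi Q\Psi^\top)^{-1}\Psi QD_i\Psi^\top=(\Psi^\top)^{-1}D_i\Psi^\top,
\]
and $\|\hat N_i-N_i\|\le CE_1$.

The matrix $N(\theta)=\sum_i\theta_iN_i$ has eigenvalues $\langle\theta,\nu_k\rangle$ and an eigenbasis of bounded condition number. By the Bauer--Fike theorem and continuity, the eigenvalues of $\hat N(\theta)$ can be matched to these within $CE_1$, for every $\theta\in\Theta$. Some $\theta\in\Theta$ separates the exact eigenvalues by $c$. So does the selected one, with a smaller constant.

Let $\Pi_k=(\Psi^\top)^{-1}e_ke_k^\top\Psi^\top$. Integrate the difference of the two resolvents around each exact eigenvalue, on a circle whose radius is a third of the smallest gap. This gives $\|\hat\Pi_k-\Pi_k\|\le CE_1$. Since $\mathrm{tr}(\Pi_kN_i)=(\nu_k)_i$, we obtain $\|\hat\nu_k-\nu_k\|\le CE_1$. Together with (\ref{eq:proj}), this is the second claim.

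The other claims follow by perturbing the identities
\[
(\Phi QM^\top)^\top W(W^\top GW)^{-1}W^\top\phi(\nu_k)=\mu_k,\qquad
\Phi^\dagger(\Phi Q^+\Phi^\top)(\Phi^\dagger)^\top=Q^+ .
\]
Every factor has norm at most $C$. In the estimators, $\Phi QM^\top$ is perturbed by $E_2$ and each other factor by at most $CE_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (c)]
Since $\err\le2$, we may assume that $\psi$, respectively $\bar\psi$, is below a small constant. Then $s^2d/R\le s\sqrt{d/R}$. By Markov's inequality, with probability at least $0.9$ each $E_i$ is at most $30$ times its bound in Lemma~\ref{lem:var}. All three are then at most $C\bar\psi$, and Lemma~\ref{lem:inv} gives (c).

For (a), we always have $E_1\le C\psi$. If $s\le1$, then also $E_0,E_2\le Cs\sqrt{d/R}\le C\psi$. If $s>1$, then
\[
E_0\le Cs^2\sqrt{d/R},\qquad E_2\le Cs^{p+1}\sqrt{d/R}.
\]
The number $s^2\sqrt{d/R}$ is the square of the first entry of the minimum in (\ref{eq:rate}) and is at most the second. As the minimum is below one, $E_0\le C\psi$. Lemma~\ref{lem:inv} applies, and step (\emph{iv}) selects the estimate that corresponds to the smaller entry.
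\end{proof}

An upper bound on $K$ suffices in step (\emph{i}). The proof of Lemma~\ref{lem:inv} shows that $\hat G$ then has $K$ eigenvalues above a constant, while the others are at most $E_1$ in modulus. For $\eta=0$ and fixed $d,s$, counting the eigenvalues above $R^{-1/4}$ therefore finds the number of recurrence domains with probability tending to one.

\subsubsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Cut each trial into $\lfloor T/L\rfloor$ fixed plateaus with lengths in $[L,2L)$, and take white Gaussian noise of variance $\sigma^2$. Draw the values of all plateaus independently from a distribution on the centres. The plateau means are sufficient. They are at most $\Lambda R$ independent samples from Gaussian mixtures with noise levels $\tau\in[s/\sqrt2,s]$.

\emph{Base configuration.} In this proof $e_j$ denotes a unit vector of $\mathbb R^d$. For $0\le i\le p$ put $u_i=(2i-p)/(4p)$ and $\omega_i=2^{-p}\binom pi$. Let $\Gamma_0$ be the centred distribution with mass $\omega_i$ at $u_ie_1$. If $K>p+1$, add the centres $e_j/2$, $2\le j\le K-p$, which share half of the total probability equally. We perturb only $\Gamma_0$. By convexity, the added centres do not increase Kullback--Leibler (KL) divergences.

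Let $l_i$ be the Lagrange polynomials of the nodes $u_i$. Then the polynomials
\[
l_i(x_1)-2l_i(0)\sum_{j=2}^{K-p}x_j\quad(0\le i\le p),\qquad 2x_j\quad(2\le j\le K-p)
\]
verify (M3) with a bound $A_0$, uniformly under the small perturbations below. All weights are bounded below in terms of $K$. So for suitable $\alpha_0$ and $R_0$, (M2) holds with probability at least $0.95$. It suffices to show that any estimator fails with average probability at least $0.2$. It then fails with probability at least $0.15$ for some member of the class.

\emph{A divergence bound.} Let $\Gamma$ be supported in the unit ball, with moment tensors $m_q(\Gamma)$, and let $\mathcal N$ be the law $N(0,\tau^2I)$. Then
\begin{equation}\label{eq:KL}
\mathrm{KL}(\Gamma*\mathcal N\,\|\,\Gamma_0*\mathcal N)\le e^{1/(2\tau^2)}\sum_{q\ge1}\frac{\|m_q(\Gamma)-m_q(\Gamma_0)\|_F^2}{q!\,\tau^{2q}} .
\end{equation}
Indeed, by Jensen's inequality the density of $\Gamma_0*\mathcal N$ relative to $\mathcal N$ is at least $e^{-1/(2\tau^2)}$. The squared $L^2(\mathcal N)$ distance between the two relative densities is the double integral of $e^{\langle x,x'\rangle/\tau^2}$ against $\Gamma-\Gamma_0$. Expanding the exponential and using $\mathrm{KL}\le\chi^2$ gives (\ref{eq:KL}), cf.\ \cite{WY20,BNR20}.

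\emph{The first two terms of $\psi$.} Put $d'=d-K+p\ge d/K$. Let $w$ be uniform on $\{\pm\delta/\sqrt{d'}\}^{d'}$, placed in the last $d'$ coordinates, with $\delta\le1/(8p)$. Let $\Gamma_w$ have mass $\omega_i$ at $u_ie_1+(-1)^iw$. By convexity, the divergence from the base model is at most $\delta^2/s^2$ per plateau.

For $s\ge1$ there is a second bound. The part of $m_q(\Gamma_w)$ that is linear in $w$ has norm at most $q\delta$. It contains the factor $\sum_i(-1)^i\omega_iu_i^{q-1}$, a $p$th finite difference, which vanishes for $q\le p$. The terms of higher order in $w$ occur only for $q\ge2$ and have total norm at most $2^q\delta^2$. By (\ref{eq:KL}), the divergence per plateau is at most
\[
C\big(\delta^4/s^4+\delta^2/s^{2p+2}\big).
\]
Thus the total divergence is at most $c_0d'$, with $c_0$ as small as we wish, if
\[
\delta=c\min\{1,s\sqrt{d/R}\},
\]
or if $s\ge1$ and
\[
\delta=c\min\{1,s(d/R)^{1/4},s^{p+1}\sqrt{d/R}\}.
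\]

If $\err\le\delta/4$, the estimated centre nearest to $u_0e_1$ determines $w$ within $\delta/4$. Two values of $w$ in a ball of that radius differ in at most $d'/16$ coordinates. If the data came from the base model, independently of $w$, Hoeffding's inequality would bound the probability of such a success by $e^{-d'/3}$. By data processing, a success probability of $0.8$ or more requires a divergence at least that between Bernoulli laws with parameters $0.8$ and $e^{-d'/3}$. This exceeds a universal multiple of $d'$, because $e^{-1/3}<0.8$. For small $c_0$ the failure probability is therefore at least $0.2$.

\emph{The last term.} Let $s\ge1$. The map from the $p+1$ nodes and weights to the scalar moments of orders $0,\dots,2p+1$ has a nonsingular Jacobian at $\Gamma_0$. Up to nonzero column factors, it is a confluent Vandermonde matrix. Hence there is a smooth curve $\Gamma_t$ of distributions with $p+1$ atoms on the first axis, whose moments up to order $2p$ are constant and whose moment of order $2p+1$ increases by $t$.

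Some node has nonzero velocity at $t=0$. Otherwise the moments of orders $0,\dots,p$ would force all weights to have zero velocity too. So for small $t>0$ the two sets of centres differ by at least $ct$. Their moments of order $q$ differ by at most $Cqt$. By (\ref{eq:KL}), the total divergence is at most $CRt^2/s^{4p+2}$. For $t=c\min\{1,s^{2p+1}/\sqrt R\}$, Pinsker's inequality bounds the total variation distance by $1/2$. Every estimator then has error at least $ct$ with average probability at least $1/4$.

For $s\le1$ the first term of $\psi$ dominates the others. Taking the largest of the lower bounds completes the proof.
\end{proof}

\subsection{Separation of Time Scales}

The temporal order of the samples is essential. Write $a^n$ for $n$ repetitions of a point $a$. Let $a,a',a''$ form an equilateral triangle, let $L=2\ell$, and consider the noiseless trial
\[
a^L\,(a'')^\ell\,a^L\,(a'')^\ell\,a^L\,(a')^L .
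\]
It has the two centres $a,a'$. Merging recurrent samples as in \cite{GH15} gives three cells or one, whatever the ball size. Exchanging $a'$ and $a''$ changes the centres but only permutes the samples. Therefore no method based on the unordered samples, such as $k$-means or a mixture fit, is consistent under (M1).

Condition (M5) serves to obtain sharp rates without any information on the noise law. If recordings of noise alone are available, such as rest epochs, the separation of time scales can be reduced to its exact limit, and the noise may have arbitrary memory.

\begin{theorem}\label{thm:scale}
Assume {\rm(M1)--(M3)} with $\eta=0$.
\begin{itemize}
\item[(a)] If $\ell\ge L$, the centres are not identifiable in general, even for $K=2$ and without noise.
\item[(b)] Let $\ell<L$. Suppose that the noise vectors $\xi^r\in\mathbb R^{Td}$ are independent and centred, with uniformly bounded moments of order $4p+2$. Suppose that $p$ further independent copies of each $\xi^r$ are observed. Then the centres and transition frequencies can be estimated with error $O(R^{-1/2})$ in probability, uniformly over the trajectories, when all other parameters are fixed.
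\end{itemize}
\end{theorem}

\begin{proof}
(a) Let every trial be $a^L(a')^La^L(a'')^La^L$. It satisfies (M1) with centres $a,a'$ and also with centres $a,a''$.

(b) For $x\in\mathbb R^{Td}$, put $\tilde x_t=(1,x_t)$, pad with zeros, and define
\[
H^+_{a,a'}(x)=\sum_t(\tilde x_t^{\otimes a}-\tilde x_{t-1}^{\otimes a})(\tilde x_{t+\ell}^{\otimes a'})^\top ,
\]
where $a,a'$ are again degrees. Define $H^-_{a,a'}$ in the same way with $t-1-\ell$ in place of $t+\ell$. Suppose that a plateau ends at $t_0$ and the next begins at $t_1\le t_0+\ell+1$. For $t_0<t\le t_1$,
\[
t+\ell\in[t_1,t_1+\ell],\qquad t-1-\ell\in[t_0-\ell,t_0].
\]
These intervals lie in the two plateaus because $L>\ell$. Telescoping gives $R^{-1}\sum_rH^\pm_{a,a'}(x^r)=M_aQ^\pm M_{a'}^\top$.

We remove the noise by extrapolation, an idea from measurement error theory \cite{CS94}. For a given trial let $(\mathcal Sf)(x)=\E f(x+\xi)$. As $\xi$ is centred, $I-\mathcal S$ lowers the degree of a polynomial by at least two. Hence $(I-\mathcal S)^{p+1}$ annihilates every entry $f$ of $H^\pm_{a,a'}$, whose degree is at most $2p+1$. With the copies $\xi^{(1)},\dots,\xi^{(p)}$, it follows that
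\[
\sum_{j=1}^{p+1}(-1)^{j-1}\binom{p+1}{j}f\big(y+\xi^{(1)}+\dots+\xi^{(j-1)}\big)
\]
is unbiased for $f(x)$. Its variance is bounded. Use the averages over trials in place of $\hat H^\pm_{a,a'}$ for both streams. Since $d$ is fixed, $E_0,E_1,E_2$ are $O(R^{-1/2})$ in probability, whatever $V$ is. Lemma~\ref{lem:inv} applies.
\end{proof}

For the centres, part (b) extends to epochs that are cut at arbitrary times from trajectories obeying (M1). Replace $H^+_{a,a'}-H^-_{a,a'}$ by
\[
\sum_{t=\ell+2}^{T-\ell}\|x_t-x_{t-1}\|^2\sum_{t'\in\{t-1-\ell,\;t+\ell\}}\tilde x_{t'}^{\otimes a}(\tilde x_{t'}^{\otimes a'})^\top .
\]
By the same index inclusions, its average is $M_aQM_{a'}^\top$ with a nonnegative diagonal $Q$. A transition between distinct centres that lies inside the summation range adds at least $\Delta^2/((\ell+1)R)$ to both corresponding entries. Thus $Q\succeq cI$ if each symbol takes part in such a transition in $\alpha R$ trials. The degree has risen by two, so the proof now needs $p+1$ noise copies and moments of order $4p+6$.

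\subsection{Event-related Brain Potentials}

\subsubsection{Heteroclinic Channels}

In \cite{GH15}, ERP components are modelled by the saddles of a Lotka--Volterra system. Let $\mu$ be a hyperbolic equilibrium of a smooth flow. It has a neighbourhood in which every orbit segment $x(t)$, $t_0\le t\le t_1$, obeys
\[
\|x(t)-\mu\|\le C_1\big(e^{-\beta(t-t_0)}+e^{-\beta(t_1-t)}\big),
\]
with constants $C_1,\beta>0$ that depend on the flow \cite{Shilnikov98}.

Suppose that sojourns in these neighbourhoods last at least $D$ samples and passages between them at most $D/10$. Remove $D/5$ samples from both ends of each sojourn. Up to rounding, epochs that begin and end with such a trimmed sojourn satisfy (M1) with
\[
L=3D/5,\qquad \ell=D/2,\qquad \eta=2C_1e^{-\beta D/5}.
\]
The Lotka--Volterra saddles lie on different coordinate axes. Hence $p=1$ after any injective linear map to the recording channels.

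Under the remaining assumptions, Theorem~\ref{thm:main}(c) recovers the saddle topographies from moments of order three. The error that persists as $R\to\infty$ is exponentially small in the sojourn time. This holds for any dispersion of latencies across trials, whereas the grand average need not come near the later saddles.

\subsubsection{Single Trial Alignment}

The estimated centres provide one alphabet for all trials. To encode a trial, cut it into consecutive blocks of length $b'=\lceil(L-\ell)/4\rceil$. Label each block by the estimated centre nearest to its mean. For $1\le t\le T-L+1$, emit the symbol $k$ if all blocks contained in the window $[t,t+L-1]$ have label $k$, and emit $0$ otherwise. We \emph{reduce} a sequence by deleting zeros and then merging equal neighbours.

\begin{theorem}\label{thm:align}
Let a trial satisfy {\rm(M1)} and (\ref{eq:subg}) with $\ell<L$. Fix estimated centres, obtained independently of this trial, with $\err+\eta\le\Delta/8$. Then the reduced encoding equals the reduced word of the trial, up to the common relabelling of the centres, except with probability at most
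\[
\frac{4KT}{L-\ell}\exp\Big(-\frac{(L-\ell)\Delta^2}{128\sigma^2}\Big).
\]
Conversely, let $T\ge3L$ and let the noise be white and Gaussian. Even with known centres, every rule errs on some trial with probability at least $\Pr\{N(0,1)>\Delta\sqrt{L-\ell}/(2\sigma)\}$.
\end{theorem}

\begin{proof}
Call a block clean if it lies in a plateau. The noiseless mean of a clean block is within $\Delta/8$ of the correct estimated centre, and the estimated centres are at least $3\Delta/4$ apart. A wrong label therefore requires a noise component of at least $\Delta/4$ in one of $K-1$ fixed directions. By (\ref{eq:subg}), each such event has probability at most $\exp(-b'\Delta^2/(32\sigma^2))$. A union bound shows that all clean blocks are labelled correctly, except with the stated probability.

A window of length $L$ meets at most one transient and at most two plateaus. It thus contains $\lceil(L-\ell)/2\rceil\ge2b'-1$ consecutive samples of one plateau, and hence a clean block. Let $I_{j(t)}$ contain the first clean block that starts at or after $t$. Then $j(t)$ is nondecreasing, and the symbol emitted at $t$ is $0$ or $z_{j(t)}$. At the first sample of $I_j$ we have $j(t)=j$, and the symbol is $z_j$. The two reduced sequences therefore agree.

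For the converse, let $\|\mu_1-\mu_2\|=\Delta$. The trajectories $\mu_1^L\mu_2^L\mu_1^{T-2L}$ and $\mu_1^L\mu_2^\ell\mu_1^{T-L-\ell}$ have reduced words $121$ and $1$. Their Euclidean distance is $\Delta\sqrt{L-\ell}$. The claimed bound is the error of the optimal test between them.
\end{proof}

The exponent is thus optimal up to a constant factor. When $s\gg\Delta$, no rule distinguishes these two words appreciably better than guessing. Any procedure that relies on correct single trial segmentations then loses its basis, while Theorem~\ref{thm:main} still recovers the domains and their transition frequencies.

\section{Conclusion}

We have treated the two problems of \cite{GH15}, detection and alignment of recurrence domains, by estimating the domains from the whole ensemble before encoding any trial. Telescoping moments remove dwell times and transients exactly. The resulting error (\ref{eq:rate}) is minimax optimal, so unknown timing, arbitrary short transients and an unknown noise law together cost only a constant factor. The ball size and the Hausdorff threshold are replaced by the time scales $\ell<L$, which specify what counts as a quasistationary state.

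The results are theoretical, and we have not tested the algorithm on data. The constants are not optimised and may grow quickly with $K$. The sharp rate concerns epochs of a bounded number of dwell times that begin and end on plateaus, and centres that are common to all trials. Extended domains such as saddle tori, and topographies that vary between subjects, are covered only through the tolerance $\eta$.

\end{document}
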